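\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Critical pairing fluctuations and asymptotically exact pseudogap in the photoemission spectrum of a trapped two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine single-particle spectra of a trapped two-dimensional Fermi gas in the weak-coupling limit, including pairing fluctuations to all orders, down to the Berezinskii-Kosterlitz-Thouless (BKT) temperature $T_{\rm c}$. The local density of states becomes a universal function, whose pseudogap keeps a finite depth however weak the attraction is. Its energy scale is $0.87E_{\rm b}^{3/4}\varepsilon_{\rm F}^{1/4}$, far above the two-body binding energy $E_{\rm b}$. For the trap-averaged photoemission spectrum, we obtain the asymptotically exact line shape in closed form. The spatial average does not erase the pseudogap: a dip between two peaks appears at momenta just below the central Fermi momentum. The intensity at its center, relative to the background, is $(\sinh w-w)/(w\cosh w-\sinh w)$, where $w$ is fixed by the mean square of the pair field. It decreases monotonically on cooling, equals $1/2$ at $T-T_{\rm c}\simeq0.043E_{\rm b}\ln(\varepsilon_{\rm F}/E_{\rm b})$, and reaches a nonzero value at $T_{\rm c}$, which we give without adjustable parameters.
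\end{abstract}
\maketitle

\section{Introduction}

In an ultracold Fermi gas, both the strength of the attraction and the dimension of the system are under experimental control\cite{Giorgini,Bloch}. Since there is no competing order, one can ask directly whether pairing fluctuations open a pseudogap in the normal state. Two dimensions are the most favorable case, because fluctuations replace the ordinary superfluid transition by a BKT transition\cite{Kosterlitz}.

Feld and co-workers\cite{Feld} observed a double peak in the photoemission spectrum of a two-dimensional $^{40}$K gas. Pairing above $T_{\rm c}$ has also been detected in $^6$Li\cite{Murthy}. Watanabe, Tsuchiya, and Ohashi\cite{Watanabe} analyzed the former experiment with the $T$-matrix approximation and the local density approximation (LDA). They found a dip in the local density of states and reproduced the peak splitting at $p=0$. At weak coupling, however, their double peak was lost in the spatial average. They left two problems open: to include the BKT transition, and to find a pseudogap signal that depends strongly on temperature near $T_{\rm c}$.

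Virial calculations later showed that two-body binding also gives a double peak\cite{Ngampruetikorn,Barth}. A many-body pseudogap must therefore be sought where a Fermi surface exists. That regime has been studied with non-self-consistent\cite{Marsiglio} and self-consistent\cite{Bauer,Matsumoto} $T$-matrix theories, which are uncontrolled near $T_{\rm c}$. Quantum Monte Carlo work has found thermodynamic signatures of a pseudogap\cite{Ramachandran}. In the theory of superconductors, the Gaussian correction to the density of states is known\cite{DiCastro}, but it applies only while it is small. Nonperturbative results exist for static phase fluctuations of a gap with a given amplitude in a uniform system\cite{Khodas,Tsvelik}, and that model is still in use\cite{Wang}. To our knowledge, there is no controlled result for a deep many-body pseudogap in the trap-averaged spectrum of the contact gas.

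In this paper, we obtain such a result for $E_{\rm b}/\varepsilon_{\rm F}\to0$. The main observation concerns the position-dependent Hartree shift, whose importance in a trap was stressed in Ref.~\cite{Frohlich}. It turns the spatial average into a measurement of the fermion propagator along a ray $x=uvt$, where $v$ is the Fermi velocity and $u$ is slightly less than one. On this ray the pairing fluctuations self-average, even when they are critical, and the perturbation series can be summed. This solves both problems of Ref.~\cite{Watanabe} in the weak-coupling limit.

In Sec.~II, we reduce the gas to a problem without coupling constants. Section~III treats the local density of states. In Sec.~IV, we derive the photoemission spectrum; the main results are Eqs.~(\ref{shape})--(\ref{alphac}). We use units with $\hbar=k_{\rm B}=1$ and unit area.

\section{Formulation}

The unpolarized two-component gas has the Hamiltonian
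\begin{equation}
H=\sum_{{\bm p},\sigma}(\varepsilon_p-\mu)c^\dagger_{{\bm p}\sigma}c_{{\bm p}\sigma}
-U\sum_{{\bm p},{\bm p}',{\bm q}}c^\dagger_{{\bm p}+{\bm q}\uparrow}c^\dagger_{-{\bm p}\downarrow}c_{-{\bm p}'\downarrow}c_{{\bm p}'+{\bm q}\uparrow},
\end{equation}
where $\varepsilon_p=p^2/(2m)$ and $U^{-1}=\sum_{\bm p}(2\varepsilon_p+E_{\rm b})^{-1}$. We first take the limit of many atoms, so that the trap enters through $\mu(r)=\mu-m\omega_{\rm tr}^2r^2/2$. Let $A_p(\omega,r)$ be the local spectral weight and $f$ the Fermi function. The local density of states and the photoemission spectrum at detuning $\Omega$ are\cite{Watanabe}
\begin{align}
\rho(\omega,r)&=\sum_{\bm p}A_p(\omega,r),\\
I(p,\Omega)&=\int d{\bm r}\,A_p(\varepsilon_p-\mu(r)-\Omega,r)\,f(\varepsilon_p-\mu(r)-\Omega).
\label{Idef}
\end{align}
We have dropped a constant factor in $I$ and, as in Ref.~\cite{Watanabe}, the final-state interaction.

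Consider a point in the trap with local Fermi momentum $k_{\rm F}$ and $\varepsilon_{\rm F}=k_{\rm F}^2/(2m)$. Weak coupling means $L\equiv\ln(\varepsilon_{\rm F}/E_{\rm b})\gg1$. Eliminating states far from the Fermi surface gives quasiparticles with residue $Z$, velocity $v$, and density of states $N_0$ per spin. These differ from their free values by relative amounts $O(L^{-2})$. The Landau parameter is\cite{Engelbrecht}
\begin{equation}
F_0^{\rm s}\simeq-2/L,
\label{Landau}
\end{equation}
and the damping from noncritical collisions is at most of order $T^2/\varepsilon_{\rm F}$. We decouple the remaining $s$-wave attraction by a pair field $\Delta$. Its mean-field transition temperature, including the induced interaction, is $T_0\simeq(e^{\gamma-1}/\pi)\sqrt{2\varepsilon_{\rm F}E_{\rm b}}$, where $\gamma$ is Euler's constant\cite{Petrov}.

Near $T_0$, only the zero Matsubara component of $\Delta$ is soft. Its weight is $e^{-S}$, with\cite{Larkin}
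\begin{equation}
S=\frac{N_0}{T}\int d{\bm r}\left[\ln\frac{T}{T_0}\,|\Delta|^2+\frac{bv^2}{4}|\nabla\Delta|^2+\frac b2|\Delta|^4+\cdots\right],
\qquad b=\frac{7\zeta(3)}{8\pi^2T^2}.
\label{GL}
\end{equation}
We introduce the energy
\begin{equation}
\Delta_{\rm G}=\sqrt{\frac{T}{N_0bv^2}}\simeq\sqrt{\frac{8\pi^3T_0^3}{7\zeta(3)\varepsilon_{\rm F}}}\simeq0.87E_{\rm b}^{3/4}\varepsilon_{\rm F}^{1/4}.
\label{DG}
\end{equation}
Writing $\Delta=\Delta_{\rm G}\phi$ and measuring lengths in units of $v/\Delta_{\rm G}$, we find
\begin{equation}
S=\int d{\bm x}\left[\frac14|\nabla\phi|^2+\tau|\phi|^2+\frac12|\phi|^4\right],
\qquad\tau=\frac{N_0v^2}{T}\ln\frac{T}{T_0}.
\label{S}
\end{equation}
Each further factor of $|\Delta|^2/T^2$ or $(v\nabla/T)^2$ in Eq.~(\ref{GL}) costs $\delta^2$, where
\begin{equation}
\delta\equiv\Delta_{\rm G}/T\propto e^{-L/4}.
\end{equation}
Nonzero Matsubara components and the cutoff at wave number $T/v$ shift $\tau$. This shift drops out when we measure the temperature from the true local BKT point,
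\begin{equation}
\eta\equiv\pi(\tau-\tau_{\rm c})\simeq\frac{\varepsilon_{\rm F}(T-T_{\rm c})}{T_{\rm c}^2}.
\label{eta}
\end{equation}
We consider $\eta\ge0$. Equation (\ref{S}) contains amplitude fluctuations, phase fluctuations, and vortices. We denote averages with it by $\langle\cdots\rangle$.

To calculate spectra, we also need the rate at which $\phi$ changes. Following Gor'kov and Eliashberg\cite{Gorkov}, we split the Keldysh Green's function in the gap equation as
\begin{equation}
G^{\rm K}=(G^{\rm R}h-hG^{\rm A})+G^{\rm R}[h,\hat\Delta]G^{\rm A},\qquad h=\tanh\frac{\omega}{2T},
\end{equation}
where $\hat\Delta$ is the pair field in Nambu space. The first part is evaluated at the poles of $h$, and is a series in $\Delta/T$, $v\nabla/T$, and $\partial_t/T$. Its static terms give the force derived from Eq.~(\ref{GL}), which is of order $N_0\delta^2\Delta_{\rm G}$. The second part cannot be expanded in $\Delta$, but it is proportional to $[h,\hat\Delta]\simeq ih'(\omega)\partial_t\hat\Delta$. It is thus $N_0\partial_t\Delta/T$ times a dimensionless kernel whose only scale is $\Delta_{\rm G}$. The thermal noise is tied to this response by the fluctuation-dissipation theorem.

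Balancing the force against the time derivative gives the rate $\delta^2T=\delta\Delta_{\rm G}$. Hence $\phi$ is frozen on the time scale $1/\Delta_{\rm G}$. It is also classical, because its commutator is smaller than its correlation function by the ratio of this rate to $T$.

A fermion moving in this field receives momenta of order $\Delta_{\rm G}/v$. The curvature energy is $\Delta_{\rm G}^2/\varepsilon_{\rm F}\sim\delta^3\Delta_{\rm G}$, and the collisional damping is at most of order $\delta\Delta_{\rm G}$. The fermion therefore moves coherently along a straight line parallel to ${\bm p}$, and
\begin{align}
A_p(\omega)&=\frac{Z}{\Delta_{\rm G}}\,{\cal A}\!\left(\frac{v(p-k_{\rm F})}{\Delta_{\rm G}},\frac{\omega}{\Delta_{\rm G}}\right),
\label{scaling}\\
{\cal A}(\xi,\omega)&=\frac1\pi{\rm Re}\int_0^\infty dt\int dx\,e^{i\omega t-i\xi x}{\cal G}(x,t),
\label{calA}\\
{\cal G}(x,t)&=\left\langle[e^{-i{\cal H}t}]_{11}(x,0)\right\rangle,\qquad
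{\cal H}=\begin{pmatrix}-i\partial_x&\phi(x)\\ \phi^*(x)&i\partial_x\end{pmatrix}.
\label{Dirac}
\end{align}
Here $\phi(x)$ is the two-dimensional field restricted to the line. The same geometry was used for static phase fluctuations in Refs.~\cite{Khodas,Tsvelik}, and ${\cal H}$ is familiar from one-dimensional fluctuating-gap models\cite{Tchernyshyov}. All terms omitted from Eq.~(\ref{scaling}) carry a positive power of $\delta$. They remain negligible when reduced times and energies grow as fixed powers of $L$.

We next describe the correlation function $C(y)=\langle\phi(y)\phi^*(0)\rangle$. Define $M$ by requiring that a Gaussian field with propagator $4/(q^2+M^2)$ have the same $\langle|\phi|^2\rangle$ as the interacting field. In the critical region, $M$ is not the inverse correlation length. Since $\partial\langle|\phi|^2\rangle/\partial\tau$ is minus a variance, $M$ increases with $T$.

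Apart from the tadpole, the self-energy of $\phi$ begins at two loops. It is ultraviolet finite, decays at large $q$, and is $O(M^{-2})$ for $M\gg1$. The difference between the exact propagator and $4/(q^2+M^2)$ is therefore $O(q^{-4})$ at large $q$. Its integral vanishes by the definition of $M$. Multiplying it by $\cos(q_xy)-1$ and integrating, we obtain
\begin{equation}
C(y)=\frac2\pi K_0(My)+O(y^2|\ln y|)\qquad(y\ll1),
\label{K0}
\end{equation}
uniformly for $\eta\ge0$, where $K_0$ is the modified Bessel function.

The value of $M$ at $T_{\rm c}$ follows from published results. For the energy density $|\nabla\psi|^2/(2m_{\rm B})-\mu_{\rm B}|\psi|^2+g|\psi|^4/2$, with short waves counted as in an ideal Bose gas, Prokof'ev, Ruebenacker, and Svistunov\cite{PRS} located the BKT point by Monte Carlo simulation at
\begin{equation}
n_{\rm B,c}=\frac{m_{\rm B}T}{2\pi}\ln\frac{c_1}{m_{\rm B}g},\qquad
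\mu_{\rm B,c}=\frac{m_{\rm B}Tg}{\pi}\ln\frac{c_2}{m_{\rm B}g},
\end{equation}
with $c_1=380\pm3$ and $c_2=13.2\pm0.4$. Equation (\ref{S}) corresponds to $|\phi|^2=2|\psi|^2/(m_{\rm B}T)$, $m_{\rm B}^2gT=4$, and $\tau=-m_{\rm B}\mu_{\rm B}/2$. The definition of $M$ reads $n_{\rm B}=(m_{\rm B}T/2\pi)\ln(2m_{\rm B}T/M^2)$. Thus
\begin{equation}
M^2(T_{\rm c})=8/c_1.
\label{Mc}
\end{equation}
For $M\gg1$, the Hartree relation $\mu_{\rm B}=2gn_{\rm B}-M^2/(2m_{\rm B})$ gives
\begin{equation}
\eta=\frac{\pi M^2}{4}+2\ln\frac{c_2M^2}{8}+O(M^{-2}).
\label{etaM}
\end{equation}

\section{Local density of states and universal pseudogap}

Both observables will turn out to be integrals of ${\cal A}$ along a straight line. For $0\le u<1$, we define
\begin{equation}
J_\kappa(z)=(1-u)\int d\xi\,{\cal A}\!\left(\xi,u\xi+\frac{z}{1+\kappa}\right),\qquad\kappa=\frac{1-u}{1+u}.
\label{Jdef}
\end{equation}
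Without pairing, $J_\kappa=1$. By Eq.~(\ref{calA}), the $\xi$ integration selects the ray $x=ut$.

We expand Eq.~(\ref{Dirac}) in $\phi$. The fermion moves to the right as a particle and to the left as a hole, and each turn gives a factor $-i\phi^*$ or $-i\phi$. The total distances traveled to the right and left are $X=(t+x)/2$ and $Y=(t-x)/2$. This gives
\begin{align}
{\cal G}(x,t)&=\delta(t-x)+\frac12\sum_{n\ge1}(-1)^nW_n(X,Y),
\label{series}\\
W_n(X,Y)&=\int_{0<s_1<\cdots<s_n<X}\!d^ns\int_{y_j>0}\!d^ny\,\delta\Big(Y-\sum_jy_j\Big)
\Big\langle\prod_{j=1}^n\phi(x_j-y_j)\phi^*(x_j)\Big\rangle.
\label{Wn}
\end{align}
The $j$th leftward step has length $y_j$ and starts at $x_j=s_j-\sum_{i<j}y_i$. Since $Y=\kappa X$ on the ray,
\begin{equation}
J_\kappa(z)=1+2\,{\rm Re}\int_0^\infty dY\,e^{izY/\kappa}\sum_{n\ge1}(-1)^nW_n(Y/\kappa,Y).
\label{Jseries}
\end{equation}

The averages in Eq.~(\ref{Wn}) obey the Gaussian inequality
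\begin{equation}
0\le\Big\langle\prod_{j=1}^n\phi(x'_j)\phi^*(x_j)\Big\rangle\le\sum_P\prod_{j=1}^nC(x'_j-x_{P(j)}),
\label{Gauss}
\end{equation}
where $P$ runs over permutations. Indeed, for a monomial $F$, the random-walk representation\cite{BFS} expresses $\langle\phi(x')F\rangle$ through averages of $\partial F/\partial\phi^*(x)$ in measures with locally increased $\tau$. The weights are positive and add up to $C(x'-x)$. By Ginibre's inequality\cite{Ginibre,BFS}, increasing $\tau$ lowers the average of any monomial. Iteration gives Eq.~(\ref{Gauss}).

We use this to show that the series converges at every time. Consider $\int_0^YdY'\,W_n(Y'/\kappa,Y')$, and put $X=Y/\kappa$. We replace the constraints $s_n<X$ and $\sum_jy_j<Y$ by the larger weight $\exp(2n-ns_n/X-n\sum_jy_j/Y)$. The $2n$ steps then become independent exponential variables. Given the earlier turning points, each turning point has probability density at most $n/Y$.

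By its spectral representation, $C$ is an average of functions $(2/\pi)K_0(m'|x|)$ over $m'$. Hence $C(x)\le C(Y)+(2/\pi)\max[0,\ln(Y/|x|)]$. We assign each factor $C$ in Eq.~(\ref{Gauss}) to the later of its two points and integrate backward from the last point. The result is
\begin{equation}
\int_0^YdY'\,W_n(Y'/\kappa,Y')\le n!\left(\frac{e^2XY}{n^2}\right)^n\left[C(Y)+\frac2\pi\ln(2en)\right]^n,
\label{bound}
\end{equation}
which is summable for all $X$ and $Y$.

The local density of states is the case $u=0$:
\begin{equation}
\rho(\omega,r)=ZN_0J_1(2\omega/\Delta_{\rm G}).
\label{LDOS}
\end{equation}
The function $J_1$ depends only on the local value of $\eta$. For $M\gg1$, the term $W_1=XC(Y)$ gives
\begin{equation}
\frac{\rho}{ZN_0}=1-\frac{4}{\pi M^2}\left[\frac1{1+s^2}-\frac{s\,{\rm arcsinh}\,s}{(1+s^2)^{3/2}}\right]+O(M^{-4}),\qquad s=\frac{2\omega}{M\Delta_{\rm G}}.
\end{equation}
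This is the Gaussian-fluctuation dip\cite{DiCastro}, with $M$ given by Eq.~(\ref{etaM}).

The depletion persists down to $T_{\rm c}$. To see this, we average $J_1$ with a normalized positive kernel centered at $z=0$, whose Fourier transform is $\max(0,1-|Y|/y_0)$. For small $y_0$, Eqs.~(\ref{K0}), (\ref{Jseries}), and (\ref{bound}) give
\begin{align}
\int dz\,\frac{1-\cos zy_0}{\pi y_0z^2}J_1(z)
&=1-2\int_0^{y_0}dY\,Y\Big(1-\frac{Y}{y_0}\Big)C(Y)+O(y_0^4\ln^2y_0)\nonumber\\
&=1-\frac{2y_0^2}{3\pi}\ln\frac1{y_0}+O(y_0^2)<1.
\end{align}
Nothing in this expression depends on $E_{\rm b}/\varepsilon_{\rm F}$. Thus, at fixed $\eta\ge0$, weakening the attraction narrows the pseudogap but does not fill it. Since $\Delta_{\rm G}\gg E_{\rm b}$, it cannot be attributed to two-body binding.

\section{Photoemission spectrum of the trapped gas}

Take $p$ slightly below the Fermi momentum $k_{\rm F}(0)$ at the trap center. There is then a ring on which $k_{\rm F}(r)=p$. We write $\mu_p$ for the chemical potential there, and $\Omega_p=\varepsilon_p-\mu_p\simeq2\varepsilon_p/L$. Because the local $T_{\rm c}$ is proportional to $k_{\rm F}(r)$, the ring has
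\begin{equation}
\eta\simeq\eta(r=0)+\frac{v[k_{\rm F}(0)-p]}{2T}.
\label{etap}
\end{equation}
For $L\Delta_{\rm G}\ll v[k_{\rm F}(0)-p]\ll T$, it therefore has the same $\eta$ as the center.

Near the ring, we use $\xi=v[p-k_{\rm F}(r)]/\Delta_{\rm G}$ as the integration variable. The compressibility relation $d\mu/dk_{\rm F}=(1+F_0^{\rm s})v$ gives
\begin{equation}
\varepsilon_p-\mu(r)-\Omega=u\Delta_{\rm G}\xi-(\Omega-\Omega_p),\qquad u=1+F_0^{\rm s}.
\end{equation}
The area element is $2\pi|d\mu(r)|/(m\omega_{\rm tr}^2)$. In the relevant range $|\xi|\Delta_{\rm G}\ll T$, we may set $f=1/2$ and keep $\eta$ constant. Equation (\ref{Idef}) then becomes
\begin{equation}
I(p,\Omega)=I_0J_\kappa(z),\qquad I_0=\frac{\pi Zu}{m\omega_{\rm tr}^2(1-u)},\qquad z=(1+\kappa)\frac{\Omega_p-\Omega}{\Delta_{\rm G}},
\label{IJ}
\end{equation}
with
\begin{equation}
\kappa=\frac{-F_0^{\rm s}}{2+F_0^{\rm s}}\simeq\frac1L.
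\end{equation}

The rest of the cloud adds only a small, smooth background. A quasiparticle of energy $E$ is off resonance by $2\kappa E$, and its width is of order $\kappa^2(E^2/\varepsilon_{\rm F})\ln(\varepsilon_{\rm F}/\kappa|E|)$. Integrating the Lorentzian tail over $|E|\lesssim\varepsilon_{\rm F}$ gives a contribution of order $I_0\kappa\ln(1/\kappa)$.

We now sum Eq.~(\ref{Jseries}) for small $\kappa$. Up to logarithms, the important paths have $XY\sim1$, so that $X\sim\kappa^{-1/2}$ and $Y\sim\kappa^{1/2}$. The leftward steps are short, and they are spread over a long distance.

In terms of the points $x_j$, the integration domain in Eq.~(\ref{Wn}) contains the ordered region $0<x_1<\cdots<x_n<X'$, where $X'=X-Y$. The remainder is a fraction $1-(1-\kappa)^n\le n\kappa$ of the domain. The integrand has only logarithmic singularities, so the Schwarz inequality bounds its contribution by $O(\sqrt\kappa)$ at each order. The ordered region can be symmetrized over the pairs $(x_j,y_j)$, which gives
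\begin{equation}
\frac{X'^n}{n!}\int d^ny\,\delta\Big(Y-\sum_jy_j\Big)\Big\langle\prod_{j=1}^nB(y_j)\Big\rangle,\qquad
B(y)=\frac1{X'}\int_0^{X'}dx\,\phi(x-y)\phi^*(x).
\end{equation}
The line average $B(y)$ has mean $C(y)$. Equation (\ref{Gauss}) with $n=2$ bounds its variance:
\begin{equation}
\langle|B(y)-C(y)|^2\rangle\le\sigma^2\equiv\frac2{X'}\int_0^{X'}dx\,C(x)^2.
\label{variance}
\end{equation}
By Ginibre's inequality, $C$ is largest at $T_{\rm c}$, where it decays as $x^{-1/4}$ up to logarithms\cite{Kosterlitz}. Thus $\sigma$ vanishes at least as fast as $X^{-1/4}\sim\kappa^{1/8}$, again up to logarithms, throughout the normal state.

We replace the factors $B$ by their means one at a time. For $\sigma\le1$, Eq.~(\ref{Gauss}) gives $\langle|\prod_{j=1}^kB(y_j)|^2\rangle\le(2k)!\prod_j[1+C(y_j)]^2$. The Schwarz inequality then yields
\begin{equation}
\Big|\Big\langle\prod_{j=1}^nB(y_j)\Big\rangle-\prod_{j=1}^nC(y_j)\Big|\le\sigma\,n2^nn!\prod_{j=1}^n[1+C(y_j)].
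\label{error}
\end{equation}
Consequently,
\begin{equation}
W_n(X,Y)\simeq\frac{X^n}{n!}\int d^ny\,\delta\Big(Y-\sum_jy_j\Big)\prod_{j=1}^nC(y_j).
\label{factor}
\end{equation}
We have not assumed that $\phi$ is Gaussian. Since all $y_j$ are small, we may also use Eq.~(\ref{K0}).

The errors can be summed over $n$ in the same way as Eq.~(\ref{bound}). For times with $XY[1+C(Y)]\le R^2$ and $R\ge2$, their total is $O(\kappa^ae^{cR^2\ln R})$, with positive constants $a$ and $c$. Such times correspond to a frequency resolution of $1/R$ of the pseudogap width. The error still vanishes as a power of $\kappa$ if we let $R=[\ln(1/\kappa)]^{1/4}$ grow. The line shape below is asymptotically exact in this sense, that is, after convolution with a resolution function that becomes arbitrarily narrow compared with the pseudogap.

In Eq.~(\ref{calA}), we have $dt\,dx=2\,dX\,dY$ and $\omega t-\xi x=(\omega-\xi)X+\nu Y$, where $\nu=\omega+\xi$. The $Y$ integration turns the convolutions in Eq.~(\ref{factor}) into powers, and the sum over $n$ becomes $e^{-iX\Sigma(\nu)}$. We obtain
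\begin{equation}
{\cal A}=-\frac1\pi{\rm Im}\frac1{\omega-\xi-\Sigma(\nu)},\qquad
\Sigma(\nu)=-\frac{2i}\pi\int_0^\infty dy\,K_0(My)e^{i\nu y}.
\label{Born}
\end{equation}
This has the form of the known one-loop self-energy for classical fluctuations\cite{Vilk,Micklitz}. Here it results from the full series, with the exact $M$, but it is justified only inside the integral $J_\kappa$.

On the line of integration, $\omega-\xi=z-\kappa\nu$ and $(1-u)d\xi=\kappa\,d\nu$, so that
\begin{equation}
J_\kappa(z)=\frac\kappa\pi\,{\rm Im}\int\frac{d\nu}{D(\nu)},\qquad D(\nu)=\kappa\nu+\Sigma(\nu)-z.
\end{equation}
The function $D$ is analytic in the upper half plane, and ${\rm Im}D=-(\nu^2+M^2)^{-1/2}<0$ on the real axis. Its argument increases by $\pi$ along this axis and by another $\pi$ along a large semicircle. Hence it has exactly one zero $\nu_0$ in the upper half plane. Subtracting the contribution $i\pi/\kappa$ of the semicircle from $2\pi i/D'(\nu_0)$, we find
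\begin{equation}
J_\kappa(z)={\rm Re}\,\frac{\kappa-\Sigma'(\nu_0)}{\kappa+\Sigma'(\nu_0)}.
\label{residue}
\end{equation}

With $\nu=iM\cosh\theta$ and $|{\rm Im}\,\theta|<\pi/2$, the integral in Eq.~(\ref{Born}) is $\Sigma=-2i\theta/(\pi M\sinh\theta)$. The photoemission spectrum is therefore
\begin{equation}
\frac{I(p,\Omega)}{I_0}={\rm Re}\,\frac{\sinh^3\theta-\alpha(\theta\cosh\theta-\sinh\theta)}{\sinh^3\theta+\alpha(\theta\cosh\theta-\sinh\theta)},
\label{shape}
\end{equation}
where $\theta$ is the solution, unique up to sign, of
\begin{equation}
\frac{z}{\kappa M}=i\left(\cosh\theta-\frac{\alpha\theta}{\sinh\theta}\right),\qquad\alpha=\frac{2}{\pi\kappa M^2}.
\label{theta}
\end{equation}
At $\Omega=\Omega_p$, Eq.~(\ref{theta}) gives $\alpha=\sinh\theta\cosh\theta/\theta$, and Eq.~(\ref{shape}) reduces to $(\alpha-1)/(\cosh2\theta-\alpha)$. Setting $w=2\theta$, we have
\begin{equation}
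\frac{I(p,\Omega_p)}{I_0}=\frac{\sinh w-w}{w\cosh w-\sinh w},\qquad\frac{\sinh w}{w}=\alpha.
\label{depth}
\end{equation}
Here $w$ is real for $\alpha>1$, and imaginary with $|w|<\pi$ for $\alpha<1$. At the BKT transition, Eq.~(\ref{Mc}) gives
\begin{equation}
\alpha(T_{\rm c})=\frac{c_1}{4\pi\kappa}\simeq\frac{30.2}{\kappa}.
\label{alphac}
\end{equation}

The numerator and denominator in Eq.~(\ref{depth}) both vanish at $w=0$. The ratio of their derivatives is $\tanh(w/2)/w$, which is monotonic on each branch. It follows that the central intensity decreases monotonically from $I_0$ to $0$ as $\alpha$ increases from $0$ to $\infty$. The dip thus deepens steadily on cooling.

The spectrum is even in $z$, because $\Sigma(-\nu^*)=-\Sigma(\nu)^*$. At large $|z|$, Eq.~(\ref{residue}) gives
\begin{equation}
J_\kappa(z)\simeq1+\frac{4\kappa}{\pi z^2}\left[\ln\frac{2|z|}{\kappa M}-1\right]>1.
\end{equation}
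The intensity lies below $I_0$ at the center and approaches $I_0$ from above. Hence it has a peak on each side of the dip for every $\alpha$. Although the double peak at $p=0$ is lost at weak coupling\cite{Watanabe}, a double peak survives the spatial average near the central Fermi momentum.

The central intensity equals $I_0/2$ at $\alpha=1$. Since $M^2=2/(\pi\kappa)$ is then large, Eq.~(\ref{etaM}) locates this point at
\begin{equation}
T-T_{\rm c}\simeq\frac{T_{\rm c}^2}{\varepsilon_{\rm F}}\left[\frac1{2\kappa}+2\ln\frac{c_2}{4\pi\kappa}\right]\simeq0.043E_{\rm b}\ln\frac{\varepsilon_{\rm F}}{E_{\rm b}}.
\end{equation}
At this temperature, the local density of states is reduced only by the fraction $4/(\pi M^2)=2\kappa$. The trap-averaged spectrum therefore shows a much deeper pseudogap than $\rho(\omega,r)$ does.

At $T_{\rm c}$, $w$ is large, and $\Sigma(\nu)=(w/\pi\nu)[1+O(1/w)]$ for $|\nu|\sim\sqrt{w/\kappa}$. Equation (\ref{residue}) then approaches the BCS-like form ${\rm Re}[|z|/\sqrt{z^2-4\kappa w/\pi}]$, with the peak-to-peak energy
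\begin{equation}
\Omega_{\rm pp}\simeq4\Delta_{\rm G}\sqrt{\kappa w/\pi}.
\end{equation}
The gap is not complete, since an intensity $I_0/(w-1)$ remains at its center. For example, $\kappa=0.1$ in Eqs.~(\ref{depth}) and (\ref{alphac}) gives $w\simeq8.5$ and $I/I_0\simeq0.13$. This remainder decreases only as $1/\ln(1/\kappa)$, so it asymptotically exceeds all the errors estimated above. We note that a Gaussian theory at its Thouless point has $M=0$, and would predict zero instead.

\section{Summary}

We have calculated single-particle spectra of a weakly attractive, trapped two-dimensional Fermi gas in the fluctuation region above the BKT transition. The local density of states takes the universal form (\ref{LDOS}), with a pseudogap of finite depth on the scale $E_{\rm b}^{3/4}\varepsilon_{\rm F}^{1/4}$. For the trap-averaged photoemission spectrum, the pairing fluctuations can be summed to all orders. The result, Eq.~(\ref{shape}), is a dip between two peaks. Its central intensity falls from $I_0/2$ to about $I_0/(w-1)$ over a temperature interval of order $E_{\rm b}\ln(\varepsilon_{\rm F}/E_{\rm b})\ll T_{\rm c}$. Unlike the splitting at $p=0$, it therefore measures the distance to the superfluid transition.

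The reduction in Sec.~II rests on power counting in $\delta$, and is not a mathematically rigorous construction of the limit. The constants $c_1$ and $c_2$ are taken from Ref.~\cite{PRS}. The scaling form (\ref{IJ}) holds up to a smooth background and corrections that vanish as powers of $E_{\rm b}/\varepsilon_{\rm F}$. The closed form also requires $\kappa$ to be small, which happens only logarithmically. Our formulas should thus not be applied quantitatively at the strong couplings of Ref.~\cite{Feld}.

We have not obtained the local density of states at $T_{\rm c}$ in closed form, because there is no self-averaging at $\kappa=1$. Equations (\ref{S}) and (\ref{Dirac}) reduce this problem, and the corrections at finite $\kappa$, to a classical average that needs no analytic continuation. Carrying it out would be a useful next step toward the experimental regime.

\end{document}
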